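\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{{\mathcal P}}

\begin{document}
\title{An elementary approach to Wigner-type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a complex Hilbert space with $\dim H\ge 3$. Pankov and Vetterlein proved that every orthogonality preserving lineation of the projective space $\cP(H)$ comes from a linear or conjugate-linear isometry. In finite dimension, it follows that every orthogonality preserving transformation of $\cP(H)$ is a Wigner symmetry. We give a short proof of both statements from the basic properties of inner products. It uses neither Gleason's theorem, nor Wigner's theorem, nor any form of the Fundamental Theorem of Projective Geometry.
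\end{abstract}

\maketitle

\section{Introduction}
The pure states of a quantum system are the rays, i.e. the $1$-dimensional subspaces, of a complex Hilbert space $H$. They form the projective space $\cP(H)$. By Wigner's theorem \cite{Wigner}, a bijection of $\cP(H)$ which preserves transition probabilities comes from a unitary or anti-unitary operator; it is then called a {\it Wigner symmetry}. Uhlhorn \cite{Uhlhorn} showed that, for $\dim H\ge 3$, the bijection only needs to preserve orthogonality in both directions.

In finite dimension, bijectivity and one of the two directions can be dropped (Theorem \ref{theorem-wig}). This was obtained by Fo\v{s}ner, Kuzma, Kuzma and Sze \cite{FKKS} by means of the non-surjective Fundamental Theorem of Projective Geometry; we rely here on the accounts in \cite{Geher-area,Semrl-survey}. Pankov and Vetterlein \cite{PV} derived the same statement from a description of orthogonality preserving lineations which is valid in any dimension (Theorem \ref{theorem-lin}). They exclude degenerate lineations by Gleason's theorem \cite{Gleason}, represent the remaining ones by generalized semilinear maps, and then determine the places of ${\mathbb C}$ that can occur. Paseka and Vetterlein \cite{PaVe} study lineations of more general Hermitian spaces by related methods.

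The shortest earlier argument that we know is due to \v{S}emrl \cite{Semrl}. He deduces from Gleason's theorem that transition probabilities are preserved and then applies the non-bijective version of Wigner's theorem. The deduction takes only a few lines, since the work is done by these two theorems. One can replace Gleason's theorem there by a special case going back to Piron \cite{Piron,CKM}, but this case still needs its own argument in spherical geometry, and Wigner's theorem is needed afterwards.

Our proof quotes no such result, and it has two steps. First, we show that the map is injective. We measure the closeness of two rays by a parameter $t\ge 1$, where $t=1$ means orthogonality. If two rays have the same image, then one explicit orthogonal triple yields a whole circle of rays with this image. The circle contains pairs with every sufficiently large parameter and, if $t\ge 2$, a pair with parameter $t-1$. So we can pass to an integer and count down to $1$, which is impossible. Second, we write the map in an affine chart and observe that the inner product of two images is a function of the original inner product. Parseval's identity shows at once that this function is additive and multiplicative.

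Both steps have classical antecedents. Chains of orthogonal triples which lead from nearby rays to orthogonal ones appear in the work of Bell \cite{Bell} and of Kochen and Specker \cite{KS}; see \cite{ACS} for an iterative construction of this kind. The normalization used in the second step is familiar from proofs of Wigner's theorem \cite{Bargmann} and of the Fundamental Theorem \cite{Faure}. The reduction in Lemma \ref{lemma-lin} is taken from \cite{PV}. Our contribution is the short direct proof, not the theorems or these general ideas.

\section{Results}
From now on, $H$ is a complex Hilbert space with $\dim H\ge 3$, not necessarily separable, and the inner product is linear in the first variable. We write $[x]$ for the ray spanned by a non-zero vector $x$, and $f[x]$ for its image under a map $f:\cP(H)\to\cP(H)$. The map $f$ is {\it orthogonality preserving} if $P\perp Q$ implies $f(P)\perp f(Q)$. It is {\it induced} by an isometry $L$ if $f[x]=[Lx]$ for all $x\ne 0$.

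\begin{theorem}[\cite{FKKS,PV}]\label{theorem-wig}
Let $\dim H<\infty$ and let $f:\cP(H)\to\cP(H)$ be orthogonality preserving. Then $f$ is induced by a unitary or anti-unitary operator.
\end{theorem}

A {\it line} is the set of rays in a $2$-dimensional subspace. We call $f$ a {\it lineation} if the image of each line is contained in some line.

\begin{lemma}\label{lemma-lin}
Under the assumptions of Theorem \ref{theorem-wig}, the map $f$ is a lineation.
\end{lemma}

\begin{proof}
Given a $2$-dimensional subspace $S$, choose an orthonormal basis $e_1,\dots,e_n$ of $H$ with $e_1,e_2\in S$. Then $H$ is the orthogonal sum of the rays $f[e_j]$. The image of a ray in $S$ is orthogonal to $f[e_j]$ for all $j\ge 3$, so it lies in $f[e_1]+f[e_2]$.
\end{proof}

\begin{theorem}[\cite{PV}]\label{theorem-lin}
Let $f:\cP(H)\to\cP(H)$ be an orthogonality preserving lineation, the dimension of $H$ being finite or infinite. Then $f$ is induced by a linear or conjugate-linear isometry $L:H\to H$.
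\end{theorem}

Such an isometry is surjective when $\dim H<\infty$. Hence Lemma \ref{lemma-lin} reduces Theorem \ref{theorem-wig} to Theorem \ref{theorem-lin}.

\section{Proof of Theorem \ref{theorem-lin}}
Let $f$ be an orthogonality preserving lineation. For mutually orthogonal non-zero vectors $x_1,\dots,x_m$, where $m=2$ or $3$, we have
\begin{equation}\label{eq-span}
[x]\subset [x_1]+\dots+[x_m]\quad\Longrightarrow\quad f[x]\subset f[x_1]+\dots+f[x_m].
\end{equation}
For $m=2$, this holds because $f$ is a lineation and $f[x_1]\ne f[x_2]$. For $m=3$, choose $[y]\subset[x_2]+[x_3]$ with $[x]\subset[x_1]+[y]$ and use the case $m=2$ twice.

\begin{lemma}\label{lemma-inj}
The map $f$ is injective.
\end{lemma}

\begin{proof}
To two distinct rays spanned by unit vectors $x,y$ we assign the {\it parameter}
$$t=\frac{1+c}{1-c}\ge 1,\quad\mbox{where }\;c=|\ip{x}{y}|.$$
Let $T$ be the set of parameters of all pairs of distinct rays having the same image. We must show that $T$ is empty. Since $t=1$ means that the rays are orthogonal, $1\notin T$.

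Suppose that $t\in T$, and let $[x],[y]$ be a corresponding pair. We may assume that $x,y$ are unit vectors and $\ip{x}{y}=c$. Then $x+y$ and $x-y$ are orthogonal, and the ratio of their squared norms is $t$. Normalizing them, we obtain orthonormal vectors $e_1,e_2$ such that
$$[x]=[\sqrt{t}\,e_1+e_2],\qquad [y]=[\sqrt{t}\,e_1-e_2].$$
Put $s=\sqrt{t-1}>0$ and take any unit vector $e_3$ orthogonal to $e_1,e_2$. The vectors
$$u=e_1-\sqrt{t}\,e_2-se_3,\qquad v=e_1+\sqrt{t}\,e_2-se_3,\qquad z=se_1+e_3$$
form an orthogonal basis of the span of $e_1,e_2,e_3$. By \eqref{eq-span}, the ray $f[x]=f[y]$ lies in the orthogonal sum $f[u]+f[v]+f[z]$. It is orthogonal to the first two summands, because $x\perp u$ and $y\perp v$. Therefore, $f[z]=f[x]$.

We can replace $e_3$ by $\zeta e_3$ for any $\zeta\in{\mathbb C}$ with $|\zeta|=1$. Thus the pairwise distinct rays $Z_\zeta=[se_1+\zeta e_3]$ all have the same image. For the pair $Z_\zeta,Z_1$ with $\zeta\ne 1$, the value of $c$ is $|t-1+\zeta|/t$. As $\zeta$ varies, this takes every value in the interval $[\,|t-2|/t,\,1)$. Consequently,
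\begin{enumerate}
\item[(a)] $T$ contains all sufficiently large real numbers;
\item[(b)] if $t\ge 2$, then $t-1\in T$ (take $c=(t-2)/t$).
\end{enumerate}
By (a), $T$ contains a positive integer. Since (b) holds for every $t\in T$, we arrive at $1\in T$, a contradiction.
\end{proof}

Fix unit vectors $e\in H$ and $e'\in f[e]$, and put $E=e^{\perp}$, so that $\dim E\ge 2$. For a non-zero $v\in E$, the ray $f[e+v]$ lies in $[e']+f[v]$ by \eqref{eq-span}, and it differs from both summands by Lemma \ref{lemma-inj}. Hence there is a unique non-zero vector $g(v)\perp e'$ such that
\begin{equation}\label{eq-g}
f[e+v]=[e'+g(v)]\quad\mbox{and}\quad f[v]=[g(v)].
\end{equation}
We also set $g(0)=0$. The equality $\ip{v}{w}=-1$ means that $e+v\perp e+w$. So the preservation of orthogonality gives, for $v,w\in E$,
\begin{equation}\label{eq-01}
\ip{v}{w}\in\{0,-1\}\quad\Longrightarrow\quad \ip{g(v)}{g(w)}=\ip{v}{w}.
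\end{equation}

\begin{lemma}\label{lemma-sigma}
There is a function $\sigma:{\mathbb C}\to{\mathbb C}$ such that
$$\ip{g(v)}{g(w)}=\sigma(\ip{v}{w})\quad\mbox{for all }v,w\in E.$$
\end{lemma}

\begin{proof}
Fix $a\in{\mathbb C}$ and consider only those pairs $(v,w)$ in $E$ for which $\ip{v}{w}=a$. We show that $\ip{g(v)}{g(w)}$ has the same value on all of them. By \eqref{eq-01}, we may assume that $a\ne 0$.

The vectors $g(v)$ and $g(-v/a)$ span the same ray $f[v]$. Hence $g(v)=\lambda g(-v/a)$ with a scalar $\lambda$ that does not depend on $w$. Since $\ip{-v/a}{w}=-1$, \eqref{eq-01} yields $\ip{g(v)}{g(w)}=-\lambda$. So two pairs with the same first vector give the same value. By the conjugate symmetry of the inner product, so do two pairs with the same second vector.

Now take any two pairs $(v,w)$ and $(v',w')$. If $v,v'$ are linearly independent, choose $u\in E$ with $\ip{v}{u}=\ip{v'}{u}=a$. Then the value is constant along the chain
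$$(v,w),\quad (v,u),\quad (v',u),\quad (v',w').$$
If $[v]=[v']$, compare both pairs with a third one whose first vector lies outside $[v]$. Such a pair exists because $\dim E\ge 2$.
\end{proof}

\begin{lemma}\label{lemma-id}
Either $\sigma(a)=a$ for all $a\in{\mathbb C}$, or $\sigma(a)=\overline{a}$ for all $a\in{\mathbb C}$.
\end{lemma}

\begin{proof}
By \eqref{eq-01}, $\sigma(0)=0$ and $\sigma(-1)=-1$. Take orthonormal vectors $e_1,e_2\in E$. Then $g(e_1),g(e_2)$ are orthogonal, and both have the squared norm $\sigma(1)>0$. For $v=a_1e_1+a_2e_2$ and $w=\overline{b_1}e_1+\overline{b_2}e_2$, the vectors $g(v),g(w)$ lie in the span of $g(e_1),g(e_2)$ by \eqref{eq-span} and \eqref{eq-g}. Parseval's identity
$$\sigma(1)\ip{g(v)}{g(w)}=\sum_{j=1}^{2}\ip{g(v)}{g(e_j)}\ip{g(e_j)}{g(w)}$$
therefore reads
$$\sigma(1)\,\sigma(a_1b_1+a_2b_2)=\sigma(a_1)\sigma(b_1)+\sigma(a_2)\sigma(b_2).$$
The choice $a_1=b_1=-1$, $a_2=0$ gives $\sigma(1)^2=1$, so $\sigma(1)=1$. The choices $a_2=0$ and $b_1=b_2=1$ now show that $\sigma$ is multiplicative and additive, respectively. In particular, $\sigma$ fixes the rationals.

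Every $r\ge 0$ equals $\|v\|^2$ for some $v\in E$, whence $\sigma(r)=\|g(v)\|^2\ge 0$. Thus $\sigma$ is real-valued and monotone on ${\mathbb R}$, and so it fixes every real number. Finally, $\sigma(i)^2=-1$ gives $\sigma(i)=\pm i$.
\end{proof}

To finish the proof of Theorem \ref{theorem-lin}, define $L:H\to H$ by
$$L(ae+v)=\sigma(a)e'+g(v),\qquad a\in{\mathbb C},\; v\in E.$$
Lemmas \ref{lemma-sigma} and \ref{lemma-id} give $\ip{Lx}{Ly}=\sigma(\ip{x}{y})$ for all $x,y\in H$. It follows that the vector $L(ax+y)-\sigma(a)Lx-Ly$ is orthogonal to $L(H)$. It also lies in the span of $L(H)$, so it is zero. Hence $L$ is a linear or conjugate-linear isometry. Each ray has the form $[e+v]$ or $[v]$ with $v\in E$, and \eqref{eq-g} shows that $L$ induces $f$. \qed

\begin{rem}
Theorems \ref{theorem-wig} and \ref{theorem-lin} also hold for real Hilbert spaces, with a linear isometry, as was noted in \cite{PV}. Only statement (a) in the proof of Lemma \ref{lemma-inj} needs a different justification, since (b) uses just $\zeta=\pm 1$. For $r>0$, replace $u,v,z$ by
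$$e_1-\sqrt{t}\,e_2-sr\,e_3,\qquad e_1+\sqrt{t}\,e_2-\frac{s}{r}\,e_3,\qquad z_r=\frac{s(r^{-1}+r)}{2}\,e_1+\frac{s(r^{-1}-r)}{2\sqrt{t}}\,e_2+e_3.$$
The same orthogonality relations hold, so $f[z_r]=f[x]$. The rays $[z_r]$ are pairwise distinct and depend continuously on $r$, which gives (a).
\end{rem}

\section{Applications of Theorem \ref{theorem-lin}}
The {\it transition probability} between rays spanned by unit vectors $x,y$ is $|\ip{x}{y}|^2$. As Wigner's theorem was not used above, we recover its non-bijective version for $\dim H\ge 3$; see \cite{Geher-wigner} for a direct proof which includes dimension $2$.

\begin{cor}
If $f:\cP(H)\to\cP(H)$ preserves transition probabilities, then $f$ is induced by a linear or conjugate-linear isometry.
\end{cor}

\begin{proof}
Such a map preserves orthogonality. A ray lies in the sum of orthogonal rays $P$ and $Q$ exactly when its transition probabilities to $P$ and $Q$ add up to $1$. Hence $f$ is a lineation, and Theorem \ref{theorem-lin} applies.
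\end{proof}

The Wigner-type theorem for Grassmannians in \cite[Theorem 3]{PV} is reduced there to Theorem \ref{theorem-lin} by a combinatorial argument in the Grassmann graph. Combined with Section 3, that reduction gives a proof free of Gleason's theorem and of the theory of places.

\end{document}
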